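\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\H{\mathcal H}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cP{\mathcal P}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Var{{\mathbb{V}\mathrm{ar}}}
\def\Cov{{\mathbb{C}\mathrm{ov}}}
\def\T{\mathsf T}
\def\dd{\mathrm d}
\def\im{\mathrm i}
\def\l{\mathbf l}
\def\j{\mathbf j}
\def\h{\mathbf h}

\title{A central limit theorem for conditionally centered random fields under sharp mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $K$ random fields on a finite set $\D\subset\Z^d$, each with mean zero given the past. We prove a central limit theorem for their total sum as $K|\D|\to\infty$, with no relation between $K$ and $|\D|$. It requires a quantile condition on the conditional mixing of pairs of variables, conditional mixing at rate $o(m^{-d})$ between one variable and the rest of its field, and a law of large numbers for sample autocovariances. The last condition is necessary and sufficient when weighted sums are included, and counterexamples show that the first two are sharp. The result improves the theorem of Jalilian, Poinas, Xu and Waagepetersen in each of its three regimes. For $K=1$ it removes the summability of four-point coefficients from Bolthausen's theorem. For local dynamics we determine exactly which time horizons and temporal mixing rates guarantee asymptotic normality.

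\textbf{MSC2020 subject classifications:} 60F05; 60G42; 60G60; 62M30
\end{abstract}

\section{Introduction}

Estimating functions for space-time models are often sums, over $K$ time points and a spatial domain $\D\subset\Z^d$, of variables that are centered given the past. \citet{JPXW} introduced spatial $\alpha$-mixing conditional on the past as a tool for such sums. Their central limit theorem covers (i) increasing domain, (ii) increasing time horizon and (iii) both together. Besides Markov type localization properties, it assumes for some $p>2$ that the expected mixing coefficients, raised to the power $1-2/p$, are $O(m^\eta)$ in space with $\eta<-d$ and $O(m^\psi)$ in time with $\psi<-1$. It also assumes bounded moments of order at least $3p>6$. In case (iii) it needs $K=O(|\D|^C)$ for some $C<1/(4d)$, which for planar data excludes even $K=|\D|^{1/8}$.

We prove a theorem for the whole range $K|\D|\to\infty$. In the setting of \citet{JPXW} it lowers the order of the moments from $3p$ to $p$, relaxes the temporal rate to $o(1/m)$ whatever $p$ is, and removes the restriction on $K$. If dependence spreads at finite speed and $K=o(|\D|^{1/d})$, no temporal mixing is needed. We show by counterexamples that these thresholds are sharp, and we prove a converse to the theorem.

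The result is also stronger than the standard theorems for a single mixing field. Write $\alpha_{c_1,c_2}$ for the coefficient between sets of $c_1$ and $c_2$ sites. \citet{Bolthausen} assumes a joint condition on moments and $\alpha_{1,1}$, the rate $\alpha_{1,\infty}(m)=o(m^{-d})$, and summability of $m^{d-1}\alpha_{c_1,c_2}(m)$ for $c_1+c_2\le4$. The nonstationary versions of \citet{Guyon} and \citet{JP} keep the last assumption. The mixing criterion of \citet{Dedecker} for stationary fields avoids it, but imposes the quantile condition of \citet{DMR} on $\alpha_{1,\infty}$. We need the quantile condition only for $\alpha_{1,1}$, and we need neither stationarity nor a rate for the four-point coefficients. For stationary sequences, \citet{MP} go beyond the quantile condition, using Rosenblatt's coefficient and a different normalization.

Our proof uses approximation by a martingale, in the tradition of \citet{Gordin}, in place of Stein's method. That martingale theory applies in case (ii) was noted by \citet[Remark~5]{JPXW}. The new step is a martingale approximation \emph{within} each field, which works although $\sum m^{d-1}\alpha_{1,\infty}(m)$ may diverge. We order the sites along nested random grids and discard those that are close to a boundary at some scale. This device is borrowed from the good and bad cubes of \citet{NTV}.

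\section{Examples of applications}\label{sec:examples}

\subsection{A spatial autoregression}\label{sec:ar}

This example is taken from \citet[Section~2.1]{JPXW}. Let $\D\subset\Z$ be an interval, $A$ a tridiagonal stochastic matrix indexed by $\D$, and $|\beta|<1$. From a uniformly bounded non-random $X_0$, define $X_k=\beta AX_{k-1}+\nu_k$ on $\D$, where the $\nu_k$ are independent copies of a centered stationary sequence $\nu$. The least squares score for $\beta$ has the terms
\[
E_k(\l)=(AX_{k-1})(\l)\,\nu_k(\l).
\]
Suppose that $\nu$ is strongly mixing and that, for some $p>2$, $\EE|\nu(0)|^p<\infty$ and $\sum_m\alpha^\nu(m)^{1-2/p}<\infty$. Here $\alpha^\nu(m)$ is the coefficient between $\nu(0)$ and $(\nu(\j))_{|\j|\ge m}$. Our theorem then applies whenever $K|\D|\to\infty$.

\subsection{Local dynamics}\label{sec:local}

Let $\nu_k(\l)$, $k\ge1$, $\l\in\Z^d$, be independent, let $X_0$ be non-random, and put
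\[
X_k(\l)=f_{k,\l}\big(X_{k-1}(\j),\nu_k(\j):|\j-\l|\le R\big).
\]
Let $E_k(\l)$ be a function of $X_k(\l)$, and let the history be generated by the $\nu_k$. We call this a \emph{local dynamics}. The range $R$ is fixed, while the state spaces, the functions and the laws of the innovations may change with the sample size. Probabilistic cellular automata are of this form. Theorem~\ref{thm:sharp}(c) gives the exact range of validity of the central limit theorem in this class.

\section{The space-time central limit theorem}

For each $n$ we are given a horizon $K=K_n$, a finite set $\D=\D_n\subset\Z^d$, a filtration $(\H_k)_{k\ge0}$ and random vectors $E_k(\l)\in\R^q$, $1\le k\le K$, $\l\in\D$. All of these may depend on $n$. We assume throughout that
\[
N=K|\D|\to\infty\quad\text{as }n\to\infty,
\]
and that $\H_0$ is trivial (see Remark~\ref{rem:H0}). Put $E_k(\l)=0$ for $\l\notin\D$, and
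\[
T_n=\sum_{k=1}^K\sum_{\l\in\D}E_k(\l),\qquad \Sigma_n=\Var[T_n],\qquad
\hat\Gamma_n(\h)=\frac1N\sum_{k=1}^K\sum_{\l\in\D}E_k(\l)E_k(\l+\h)^\T .
\]

\subsection{Notation and conditional $\alpha$-mixing}

We use $|\cdot|$ for cardinality and for the maximum norm, and $I$ for indicators. A subscript $\H$ on $\EE$, $\PP$ or $\Cov$ means conditioning on $\H$. The quantile function of $|X|$ is $Q_X(u)=\inf\{x\ge0:\PP(|X|>x)\le u\}$. The conditional mixing coefficient \citep{Rao} and its mean are
\[
\alpha_\H(\F,\G)=\operatorname*{ess\,sup}_{F\in\F,\,G\in\G}|\Cov_\H[I_F,I_G]|,\qquad
\alpha(\F,\G\mid\H)=\EE\,\alpha_\H(\F,\G).
\]
We omit $\H$ when it is trivial, and we identify random variables with the $\sigma$-algebras they generate. For real $m>0$ let
\begin{align*}
\alpha_{1,1}(m)&=\sup_{n,k}\ \sup_{|\l-\j|\ge m}\alpha\big(E_k(\l),E_k(\j)\mid\H_{k-1}\big),\\
\alpha_{1,\infty}(m)&=\sup_{n,k,\l}\alpha\big(E_k(\l),(E_k(\j))_{|\j-\l|\ge m}\mid\H_{k-1}\big).
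\end{align*}
Finally, put
\[
W(u)=1+\sum_{m=1}^\infty m^{d-1}I[u<\alpha_{1,1}(m)],\qquad
\omega(\epsilon)=\sup_{n,k,\l}\int_0^\epsilon W(u)Q_{E_k(\l)}(u)^2\,\dd u .
\]

\subsection{Conditions}

\begin{enumerate}[label=($\mathcal B$\arabic*)]
\item\label{B1} $E_k(\l)$ is $\H_k$-measurable and $\EE_{\H_{k-1}}[E_k(\l)]=0$.
\item\label{B2} $\alpha_{1,1}(m)\to0$ as $m\to\infty$, and $\omega(\epsilon)\to0$ as $\epsilon\to0$.
\item\label{B3} $m^d\alpha_{1,\infty}(m)\to0$ as $m\to\infty$.
\item\label{B4} For each $\h\in\Z^d$, $\hat\Gamma_n(\h)-\EE\hat\Gamma_n(\h)\to0$ in probability.
\end{enumerate}
Condition \ref{B2} implies that the $|E_k(\l)|^2$ are uniformly integrable. It says no more than this if $\alpha_{1,1}$ vanishes eventually, as it does when $\D$ is fixed. It holds if all $Q_{E_k(\l)}$ are bounded by a nonzero, nonincreasing $Q\in L^2(0,1)$ with
\begin{equation}\label{eq:DMR}
\sum_{m\ge1}m^{d-1}\int_0^{\alpha_{1,1}(m)}Q(u)^2\,\dd u<\infty .
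\end{equation}
Taking $Q(u)=Cu^{-1/p}$, we see that \ref{B2} holds if, for some $p>2$,
\begin{equation}\label{eq:Lp}
\sup_{n,k,\l}\EE|E_k(\l)|^p<\infty\quad\text{and}\quad\sum_{m\ge1}m^{d-1}\alpha_{1,1}(m)^{1-2/p}<\infty .
\end{equation}

A \emph{reweighting} of the array is a real array $c_{k,n}(\l)^\T E_k(\l)$ with non-random, uniformly bounded $c_{k,n}(\l)\in\R^q$. Reweightings inherit each of \ref{B1}--\ref{B3}.

\subsubsection{Criteria for the law of large numbers}

Fix $\h$. For $x=(k,\l)\in\{1,\dots,K\}\times\D$ let $\cP_x=\sigma(E_k(\l),E_k(\l+\h))$. For $1\le i\le k$ let $\G_{i,x}\subseteq\H_i$ be generated by the forecasts $\PP_{\H_i}(F)$, $F\in\cP_x$. With $x'=(k',\l')$ and suprema over $1\le i\le k\le k'$, define the time and space coefficients
\begin{align*}
\tilde\alpha_n(m)&=\sup_{k'-k\ge m}\alpha(\G_{i,x},\cP_{x'}\mid\H_{i-1}),&
\bar\alpha_n(m)&=\sup_{|\l-\l'|\ge m}\alpha(\G_{i,x},\G_{i,x'}\mid\H_{i-1}).
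\end{align*}
Both concern only the randomness that enters in the single step from $i-1$ to $i$.

\begin{proposition}\label{prop:LLN}
Assume \ref{B1} and \ref{B2}. Then the array and all its reweightings satisfy \ref{B4} if, for each $\h$, one of the following holds:
\begin{itemize}
\item[\rm(T)] $K\to\infty$ and $K\tilde\alpha_n(\epsilon K)\to0$ for every $\epsilon>0$;
\item[\rm(S)] $|\D|\to\infty$ and $K\bar\alpha_n(\epsilon|\D|^{1/d})\to0$ for every $\epsilon>0$.
\end{itemize}
In particular, {\rm(T)} holds if $K\to\infty$ and $\sup_n\tilde\alpha_n(m)=o(1/m)$.
\end{proposition}

\subsection{Statement of theorems}

We call the array \emph{asymptotically normal} if
\begin{equation}\label{eq:AN}
\EE\exp\big(\im t^\T T_n/\sqrt N\big)-\exp\big(-t^\T\Sigma_nt/(2N)\big)\to0\quad\text{for all }t\in\R^q .
\end{equation}

\begin{theorem}\label{thm:clt}
Assume \ref{B1} and \ref{B2}, and either \ref{B3} or $|\D|/K\to0$.
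\begin{enumerate}[(a)]
\item If \ref{B4} holds, the array is asymptotically normal. If moreover the smallest eigenvalue of $\Sigma_n/N$ is bounded away from zero for large $n$, then $\Sigma_n^{-1/2}T_n$ converges in distribution to the standard normal law on $\R^q$.
\item All reweightings are asymptotically normal if and only if all reweightings satisfy \ref{B4}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:JPXW}
Theorem~1 of \citet{JPXW} remains true after all of the following changes.
\begin{enumerate}[(a)]
\item Moments of order $6+\epsilon\ge3p$ are replaced by moments of order $p$, and in case (ii) by uniform integrability of the squares.
\item In cases (ii) and (iii), the expected mixing coefficient at time lag $m$ is only required to be $o(1/m)$. In case (iii) spatial decay is only required at time lag zero.
\item In case (iii), $K$ and $|\D|$ tend to infinity at arbitrary rates.
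\end{enumerate}
\end{corollary}

The next theorem shows that the series in \eqref{eq:DMR} cannot be allowed to diverge, and that neither $o(m^{-d})$ in space nor $o(1/m)$ in time can be replaced by a small multiple of the same power. Part (b) also shows that the alternative $|\D|/K\to0$ in Theorem~\ref{thm:clt} cannot be widened.

\begin{theorem}\label{thm:sharp}
Let $K_n$ and $\D_n$ be given, where the $\D_n$ are cubes whose side lengths are powers of two. Let $a:(0,\infty)\to[0,1/2]$ be nonincreasing.
\begin{enumerate}[(a)]
\item Suppose that $|\D|\to\infty$ and $m^da(m)\to0$. Let $Q\ge1$ be nonincreasing and square integrable on $(0,1)$, with $\sum_mm^{d-1}\int_0^{a(m)}Q^2=\infty$. Then some array with \ref{B1}, \ref{B4}, $Q_{E_k(\l)}\le Q$ and $\alpha_{1,1}\le\alpha_{1,\infty}\le a$ is not asymptotically normal.
\item Suppose that $K=O(|\D|)$, and let $\epsilon>0$. Then some array of pairwise independent signs with \ref{B1}, \ref{B2}, \ref{B4} and $\alpha_{1,\infty}(m)\le\epsilon m^{-d}$ is not asymptotically normal.
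\item Consider the local dynamics that satisfy \ref{B1}, have uniformly integrable $|E_k(\l)|^2$, and have $\tilde\alpha_n\le a$ for all $n$ and $\h$. All of them are asymptotically normal if and only if
\begin{equation}\label{eq:phase}
\min\big\{Ka(\epsilon K),\ K^d/|\D|\big\}\to0\quad\text{for every }\epsilon>0 .
\end{equation}
\end{enumerate}
In each counterexample $q=1$, $\Sigma_n\ge N$, and $\Sigma_n^{-1/2}T_n$ does not converge to the standard normal law.
\end{theorem}

\begin{remark}
For $K=1$, condition {\rm(S)} holds as soon as $\alpha_{2,2}(m)\to0$ uniformly in $n$, at any rate. For a stationary ergodic field observed on growing cubes, \ref{B4} is the ergodic theorem. This gives the strengthening of Bolthausen's theorem mentioned in the introduction.
\end{remark}

\begin{remark}\label{rem:H0}
\citet{JPXW} condition on a nontrivial $\H_0$. As in their Remark~4, we interpret this through a regular conditional distribution, the $\sigma$-algebras being generated by random elements of Polish spaces. For almost every initial value, $\H_0$ is trivial under that distribution, and conditional expectations given $\H_k$ are unchanged. Our mixing coefficients are then countable suprema. So hypotheses that hold almost surely given $\H_0$ yield conclusions that hold almost surely given $\H_0$.
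\end{remark}

\section{Verification of conditions}

\subsection{The spatial autoregression}

Let $\H_k=\sigma(\nu_1,\dots,\nu_k)$. Then \ref{B1} is clear, and
\[
AX_{k-1}=\beta^{k-1}A^kX_0+\sum_{t=1}^{k-1}\beta^{t-1}A^t\nu_{k-t}
\]
has entries that are bounded in $L^p$ and independent of $\nu_k$. So the $E_k(\l)$ are bounded in $L^p$. Given $\H_{k-1}$, each $E_k(\l)$ is a function of $\nu_k(\l)$, so $\alpha_{1,\infty}\le\alpha^\nu$. This gives \eqref{eq:Lp}. It also gives \ref{B3}, because $\alpha^\nu$ is monotone and summable.

Dropping the terms with $t>t_0$ changes $E_k(\l)$ by $O(|\beta|^{t_0})$ in $L^2$. After this, $E_k(\l)E_k(\l+\h)$ depends on the innovations in a bounded window around $(k,\l)$. The mixing coefficient of two such windows tends to zero with their space-time distance, since the $\nu_k$ are independent and strongly mixing. Lemma~\ref{lem:LLN} below, followed by $t_0\to\infty$, gives \ref{B4}.

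\subsection{Local dynamics}\label{sec:verlocal}

Here $\alpha_{1,\infty}(m)=0$ for $m>2R$. So \ref{B3} holds, and \ref{B2} reduces to uniform integrability of the squares. The $\sigma$-algebra $\G_{i,x}$ depends only on innovations at sites within distance $KR+|\h|$ of $\l$. Hence $\bar\alpha_n(m)=0$ for $m>2KR+2|\h|$, and (S) holds when $K^d/|\D|\to0$.

\subsection{The setting of Jalilian, Poinas, Xu and Waagepetersen}

\begin{proof}[Proof of Corollary~\ref{cor:JPXW}]
We use their space-time filtration $\H_{l,k,A}$, their cubes $C(\l)$ of side $R$, and their conditions $(\A2)$ on localization and $(\A3)$ on mixing. These are read as in their proof: the size bound $2R^2$ is the volume of two cubes, the region in $(\A2\text{-}3)$ for $i=k$ is the union of the cubes, and $(\A3\text{-}3)$ at time lag zero gives the bound of $(\A3\text{-}1)$ uniformly in $K$.

In cases (i) and (iii), $E_k(\l)$ is $\H_{0,k,C(\l)}$-measurable. Therefore $\alpha_{1,\infty}(m)^{1-2/p}=O(m^\eta)$ with $\eta<-d$, which gives \eqref{eq:Lp} and \ref{B3}. In case (ii), $\D$ is fixed and \ref{B2} and \ref{B3} are immediate.

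It remains to check \ref{B4}. In case (i), $(\A2\text{-}1)$ gives
\begin{equation}\label{eq:loc}
\G_{i,x}\subseteq\H_{0,i,C(\l)\cup C(\l+\h)} .
\end{equation}
So $\bar\alpha_n(m)\to0$ uniformly in $n$, and (S) holds because $K$ is fixed.

In cases (ii) and (iii), let $i\le k<k'$, $G\in\G_{i,x}$ and $F\in\cP_{x'}$. Then
\[
\Cov_{\H_{i-1}}[I_G,I_F]=\Cov_{\H_{i-1}}[I_G,\PP_{\H_{k'-1}}(F)].
\]
By $(\A2)$, the $[0,1]$-valued variable $\PP_{\H_{k'-1}}(F)$ is $\H_{(k'-r)^+,k'-1,B}$-measurable, where $B=\R^d$ in case (ii) and $B=C(\l')\cup C(\l'+\h)$ in case (iii). By Lemma~\ref{lem:cov}(a), $\tilde\alpha_n(m)$ is at most their expected coefficient at time lag $m-1$ and spatial distance zero. In case (iii) this is true whether the size bound is placed on the later region, as in their Section~5.2.1, or on the earlier one, as in their definition. For the latter, note that $(\A2\text{-}3)$ with $i=k$, applied to functions of future variables, also gives \eqref{eq:loc}. So (T) holds.

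Proposition~\ref{prop:LLN} and Theorem~\ref{thm:clt}(a) complete the proof.
\end{proof}

\section{Proof of the central limit theorem}

\subsection{Mixing covariance inequalities}

Part (b) below is a conditional form of the inequality of \citet{Rio}.

\begin{lemma}\label{lem:cov}
Let $X$ be $\F$-measurable and $Y$ be $\G$-measurable, both real and square integrable. Put $\alpha=\alpha(\F,\G\mid\H)$.
\begin{enumerate}[(a)]
\item If $X,Y\in[0,1]$, then $|\Cov_\H[X,Y]|\le\alpha_\H(\F,\G)$ almost surely.
\item $\EE|\Cov_\H[X,Y]|\le4\int_0^\alpha Q_XQ_Y$.
\item If $|X|\le b$, then $\|\EE_{\H\vee\G}[X]-\EE_\H[X]\|_1\le4b\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X,Y\ge0$,
\[
\Cov_\H[X,Y]=\int_0^\infty\!\!\int_0^\infty\Cov_\H\big[I[X>x],I[Y>y]\big]\,\dd x\,\dd y,
\]
which gives (a). The mean absolute value of the integrand is at most $\min\{\alpha,\PP(X>x),\PP(Y>y)\}$, and this has integral $\int_0^\alpha Q_XQ_Y$. Splitting into positive and negative parts gives (b).

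For (c), let $Z=\EE_{\H\vee\G}[X]-\EE_\H[X]$ and $G=\{Z>0\}$. Then $\|Z\|_1=2\EE\,\Cov_\H[X,I_G]$. The event $G$ can be approximated in probability by finite unions $G'=\bigcup_i(H_i\cap G_i)$, where the $H_i\in\H$ form a partition and $G_i\in\G$. By (a),
\[
|\Cov_\H[X,I_{G'}]|=\sum_iI_{H_i}|\Cov_\H[X,I_{G_i}]|\le2b\,\alpha_\H(\F,\G).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LLN}
Let $(\xi_x)$ be a uniformly integrable array with $N$ variables in row $n$. If $N^{-2}\sum_{x,x'}\alpha(\xi_x,\xi_{x'})\to0$, then $N^{-1}\sum_x(\xi_x-\EE\xi_x)\to0$ in $L^1$.
\end{lemma}

\begin{proof}
Truncation at a large level $b$ causes a uniformly small error in $L^1$. The covariances of the truncated variables are at most $4b^2\alpha(\xi_x,\xi_{x'})$ in absolute value.
\end{proof}

\subsection{Bounds on covariances}

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
Let $k\le k'$, $F\in\cP_x$ and $F'\in\cP_{x'}$. From $I_F-\PP(F)=\sum_{i=1}^k(\PP_{\H_i}(F)-\PP_{\H_{i-1}}(F))$ we get
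\[
\Cov[I_F,I_{F'}]=\sum_{i=1}^k\EE\,\Cov_{\H_{i-1}}[\PP_{\H_i}(F),I_{F'}]
=\sum_{i=1}^k\EE\,\Cov_{\H_{i-1}}[\PP_{\H_i}(F),\PP_{\H_i}(F')].
\]
By Lemma~\ref{lem:cov}(a), $\alpha(\cP_x,\cP_{x'})\le K\min\{\tilde\alpha_n(k'-k),\bar\alpha_n(|\l-\l'|)\}$. The proportion of pairs $(x,x')$ with $|k-k'|<\epsilon K$ is at most $2\epsilon+1/K$. The proportion with $|\l-\l'|<\epsilon|\D|^{1/d}$ is at most $(2\epsilon+|\D|^{-1/d})^d$. So under (T) or (S), Lemma~\ref{lem:LLN} applies to the entries of $E_k(\l)E_k(\l+\h)^\T$ and to their weighted versions.
\end{proof}

For the rest of this section we assume \ref{B1} and \ref{B2}. We also take $q=1$, which suffices for \eqref{eq:AN} because we may pass to $t^\T E_k(\l)$.

Note that $\omega(1)<\infty$. Indeed, if $\omega(\epsilon)\le1$, then on $[\epsilon,1]$ we have $W\le W(\epsilon)<\infty$ and $Q_{E_k(\l)}^2\le1/\epsilon$. Let $f$ be measurable with $|f(x)|\le|x|$, and put $\pi_f=\sup_{n,k,\l}\PP(f(E_k(\l))\ne0)$. Then $Q_{f(E_k(\l))}(u)\le Q_{E_k(\l)}(u)I[u<\pi_f]$. There are $O(m^{d-1})$ sites at distance $m$ from a given site. So Lemma~\ref{lem:cov}(b) and $2Q_XQ_Y\le Q_X^2+Q_Y^2$ give, for all $B\subseteq\D$ and $m\ge0$,
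\begin{equation}\label{eq:covsum}
\sum_{\substack{\l,\j\in B\\|\l-\j|\ge m}}\EE\big|\Cov_{\H_{k-1}}[f(E_k(\l)),f(E_k(\j))]\big|
\le c_d|B|\,\omega\big(\min\{\alpha_{1,1}(m),\pi_f\}\big),
\end{equation}
where $\alpha_{1,1}(0)=1$ and $c_d$ depends only on $d$. Put
\[
C_0=c_d\,\omega(1),\qquad\gamma(m)=c_d\,\omega(\alpha_{1,1}(m)),\qquad
\kappa(b)=c_d\,\omega\big(\sup_{n,k,\l}\PP(|E_k(\l)|>b)\big).
\]
Then $\gamma(m)\to0$, $\kappa(b)\to0$ and $\Sigma_n\le C_0N$. For a truncation level $b$ define
\[
X_k(\l)=E_k(\l)I[|E_k(\l)|\le b]-\EE_{\H_{k-1}}\big[E_k(\l)I[|E_k(\l)|\le b]\big].
\]
We have $|X_k(\l)|\le2b$, and by \ref{B1} and \eqref{eq:covsum},
\begin{equation}\label{eq:trunc}
\EE\Big(\sum_{\l\in B}X_k(\l)\Big)^2\le C_0|B|,\qquad
\EE\Big(\sum_{\l\in B}(E_k(\l)-X_k(\l))\Big)^2\le\kappa(b)|B| .
\end{equation}

\subsection{Approximation by a martingale with bounded increments}

\begin{proposition}\label{prop:mart}
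Assume \ref{B1}--\ref{B4}. For every $\delta>0$ there is $c_\delta<\infty$ such that, for all large $n$, there is a finite martingale difference sequence $(\Delta_i)$ with $|\Delta_i|\le c_\delta$ and
\[
\EE\Big(T_n-\sum_i\Delta_i\Big)^2+\EE\Big|\sum_i\Delta_i^2-\Sigma_n\Big|\le\delta N .
\]
\end{proposition}

\begin{proof}
Let $0<\delta<1$. Below, $C$ denotes constants depending only on $d$ and $C_0$, and $C_b$ may also depend on $b$. It is enough to obtain the bound $C\sqrt\delta\,N$. Fix $b$ with $\kappa(b)\le\delta$. Let $r$ be a large integer, to be chosen independently of $n$, and put
\[
r_s=2^sr,\qquad\rho_s=\delta\,2^{5s/6}r,\qquad\mu=\delta^{-d}\sup_{m\ge\delta r}m^d\alpha_{1,\infty}(m).
\]
By \ref{B3}, $\mu\to0$ as $r\to\infty$.

\medskip\noindent\emph{Step 1: random partitions.}
Take $J\ge1$ with $r_J$ larger than the diameter of $\D$. The only cell of level $J$ is $\D$. For $s=J-1,\dots,0$, cut each cell of level $s+1$ along its own grid of cubes of side $r_s$, shifted uniformly at random and independently of everything else. The nonempty pieces are the cells of level $s$. A cell of level $s$ has diameter less than $r_s$ and at most $r_s^d$ sites.

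For $s<J$ let $\Lambda_s(\l)$ be the cube containing $\l$ in the grid that cuts the level $s+1$ cell of $\l$. Given the higher levels, the position of $\l$ in $\Lambda_s(\l)$ is uniform. The level $s$ cell of $\l$ is $\D\cap\bigcap_{s\le s'<J}\Lambda_{s'}(\l)$.

Call $\l\in\D$ \emph{good} if, for every $s<J$, $\Lambda_s(\l)$ contains all $\j\in\Z^d$ with $|\j-\l|<\rho_s$. Since $\rho_s$ increases with $s$,
\begin{equation}\label{eq:good}
|\j-\l|\ge\rho_s\quad\text{if $\l$ is good and $\j\in\D$ is outside the level $s$ cell of $\l$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:bad}
\PP(\l\text{ is not good})\le\sum_{s\ge0}2d\rho_s/r_s\le20d\delta .
\end{equation}

\medskip\noindent\emph{Step 2: the martingale within one field.}
In this step the partitions and the time $k$ are fixed. List the cells of level $0$ as $B_1,B_2,\dots$, in such a way that every cell of every level is a union of consecutive $B_i$. Let $\F_0=\H_{k-1}$ and
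\begin{gather*}
\F_i=\H_{k-1}\vee\sigma\big(E_k(\l):\l\in B_1\cup\dots\cup B_i\big),\\
Y_i=\sum_{\l\in B_i\text{ good}}X_k(\l),\qquad e_i=\EE_{\F_{i-1}}[Y_i],\qquad\Delta_i=Y_i-e_i .
\end{gather*}
Put $Y=\sum_iY_i$, $M=\sum_i\Delta_i$ and $M_{<i}=\sum_{i'<i}\Delta_{i'}$. We have $\EE[Y_iM]=\EE\Delta_i^2+\EE[Y_iM_{<i}]$ and $\EE\Delta_i^2=\EE Y_i^2-\EE e_i^2$. Hence
\begin{equation}\label{eq:identity}
\EE(Y-M)^2=\sum_{i\ne i'}\EE[Y_iY_{i'}]+\sum_i\EE e_i^2-2\sum_i\EE[Y_iM_{<i}] .
\end{equation}
By \eqref{eq:good} and \eqref{eq:covsum}, the first sum is at most $\gamma(\delta r)|\D|$.

Let $Z_s(\l)$ be the conditional expectation of $X_k(\l)$ given $\H_{k-1}$ and $(E_k(\j))_{|\j-\l|\ge\rho_s}$. By Lemma~\ref{lem:cov}(c),
\begin{equation}\label{eq:Z}
|Z_s(\l)|\le2b,\qquad\|Z_s(\l)\|_1\le4b\,\alpha_{1,\infty}(\rho_s)\le4b\mu\,2^{-5sd/6}r^{-d} .
\end{equation}
By \eqref{eq:good}, $e_i$ is the sum of $\EE_{\F_{i-1}}[Z_0(\l)]$ over the good $\l\in B_i$. Therefore
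\begin{equation}\label{eq:e}
\EE e_i^2\le\|e_i\|_\infty\|e_i\|_1\le2br^d\cdot4b\mu r^{-d}|B_i|=8b^2\mu|B_i| .
\end{equation}

We turn to the last sum in \eqref{eq:identity}. Let $\l\in B_i$ be good. Write $M_{<i}=\sum_{s=0}^{J-1}U_s$, where $U_s$ is the sum of the $\Delta_{i'}$, $i'<i$, for which $B_{i'}$ lies in the level $s+1$ cell of $\l$ but not in its level $s$ cell. These $B_{i'}$ precede the whole level $s$ cell of $\l$. So by \eqref{eq:good}, $U_s$ is measurable with respect to the $\sigma$-algebra that defines $Z_s(\l)$, and
\[
\EE[X_k(\l)U_s]=\EE[Z_s(\l)U_s].
\]
By \eqref{eq:trunc},
\[
\|\Delta_{i'}\|_4^2\le\|\Delta_{i'}\|_\infty\|\Delta_{i'}\|_2\le4b|B_{i'}|\,(C_0|B_{i'}|)^{1/2}\le C_b\,r^{d/2}|B_{i'}| .
\]
Burkholder's and Minkowski's inequalities give $\|\sum\Delta_{i'}\|_4^2\le C\sum\|\Delta_{i'}\|_4^2$ for martingale differences. Hence $\|U_s\|_4\le C_b\,r^{d/4}r_{s+1}^{d/2}$. By H\"older's inequality, \eqref{eq:Z} and $\|Z\|_{4/3}\le\|Z\|_\infty^{1/4}\|Z\|_1^{3/4}$,
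\[
|\EE[X_k(\l)U_s]|\le C_b\big(\mu\,2^{-5sd/6}r^{-d}\big)^{3/4}r^{d/4}(2^sr)^{d/2}=C_b\,\mu^{3/4}2^{-sd/8} .
\]
The powers of $r$ cancel, and the bound is summable in $s$. Thus \eqref{eq:identity} yields
\[
\EE(Y-M)^2\le\big(\gamma(\delta r)+8b^2\mu+C_b\,\mu^{3/4}\big)|\D| .
\]
We now fix $r$ so large that the bracket is at most $\delta$.

\medskip\noindent\emph{Step 3: summing over time.}
Use independent copies of the partitions at the times $k=1,\dots,K$, and write $B_{k,i}$ and $\Delta_{k,i}$ for the objects of Step~2. The $\sigma$-algebras used at time $k$ lie between $\H_{k-1}$ and $\H_k$. So for fixed partitions the $\Delta_{k,i}$, in lexicographic order, are martingale differences bounded by $c_\delta=4br^d$. The errors $\sum_\l E_k(\l)-\sum_i\Delta_{k,i}$ are orthogonal for different $k$.

From now on expectations also average over the partitions. Let $S_{k,i}=\sum_{\l\in B_{k,i}}E_k(\l)$. Step~2, \eqref{eq:trunc}, \eqref{eq:bad} and \eqref{eq:e} give
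\begin{equation}\label{eq:L2}
\EE\Big(T_n-\sum_{k,i}\Delta_{k,i}\Big)^2\le C\delta N,\qquad\EE\sum_{k,i}(S_{k,i}-\Delta_{k,i})^2\le C\delta N .
\end{equation}
Put $V=\sum_{k,i}S_{k,i}^2$. Each of $\Sigma_n$, $\EE V$ and $\EE\sum\Delta_{k,i}^2$ is at most $C_0N$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:QV}
\Big|\Sigma_n-\EE\sum_{k,i}\Delta_{k,i}^2\Big|+\EE\Big|V-\sum_{k,i}\Delta_{k,i}^2\Big|\le C\sqrt\delta\,N .
\end{equation}

\medskip\noindent\emph{Step 4: concentration of $V$.}
We have
\[
V=\sum_{|\h|<r}\ \sum_{k,\l}\chi_{k,\l}(\h)E_k(\l)E_k(\l+\h),\qquad
\chi_{k,\l}(\h)=\prod_{s<J}I[\l+\h\in\Lambda_s(\l)],
\]
where the cubes are those of time $k$. Fix $\h$ with $|\h|<r$. The mean $w_n(\h)\in[0,1]$ of $\chi_{k,\l}(\h)$ does not depend on $(k,\l)$, and indicators at different times are independent.

If $|\l-\l'|\ge r_s$, then $\l$ and $\l'$ always lie in different cells of level $s$. So the factors of level less than $s$ in $\chi_{k,\l}(\h)$ are independent of those in $\chi_{k,\l'}(\h)$. Deleting the other factors changes each indicator with probability at most $\sum_{s'\ge s}d|\h|/r_{s'}\le2d\,2^{-s}$. Consequently, for every $s$,
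\[
N^{-2}\sum_{k,\l,k',\l'}\big|\Cov[\chi_{k,\l}(\h),\chi_{k',\l'}(\h)]\big|\le(2r_s)^d/N+4d\,2^{-s},
\]
and the left side tends to zero. The products $E_k(\l)E_k(\l+\h)$ are uniformly integrable and independent of the partitions. Truncating them and conditioning on the fields, we obtain
\[
V/N-\sum_{|\h|<r}w_n(\h)\hat\Gamma_n(\h)\to0\quad\text{in }L^1 .
\]
By uniform integrability \ref{B4} holds in $L^1$, so $\EE|V-\EE V|=o(N)$. With \eqref{eq:QV} this gives $\EE|\sum\Delta_{k,i}^2-\Sigma_n|\le C\sqrt\delta\,N$ for large $n$.

Together with \eqref{eq:L2}, this proves the required bound on average over the partitions. It therefore holds for some fixed choice of partitions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

We use the martingale central limit theorem \citep[Theorem~3.2, Corollary~3.1 and the accompanying remarks]{HH} in the following form. Suppose that an array of square integrable martingale differences satisfies Lindeberg's condition. Suppose also that either the sum of their squares or the sum of their conditional variances converges in probability to a constant $\sigma^2$. Then the row sums converge in distribution to $\mathcal N(0,\sigma^2)$.

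For (a), we may assume by passing to subsequences that $\Sigma_n/N\to\sigma^2$, and we must show that $T_n/\sqrt N\to\mathcal N(0,\sigma^2)$. The second assertion of (a), for general $q$, then follows from \eqref{eq:AN} along subsequences on which the bounded matrices $\Sigma_n/N$ converge.

\subsubsection{Part (a) under \ref{B3}}

Apply Proposition~\ref{prop:mart} with $\delta=\delta_n$, where $\delta_n\to0$ so slowly that its conclusion holds and $c_{\delta_n}/\sqrt N\to0$. The differences $\Delta_i/\sqrt N$ satisfy Lindeberg's condition, and the sum of their squares tends to $\sigma^2$. Their sum differs from $T_n/\sqrt N$ by $o(1)$ in $L^2$. This proves the claim.

\subsubsection{Part (a) when $|\D|/K\to0$}

We use the martingale differences $S_k=\sum_\l E_k(\l)$. Fix $b$ and $\epsilon$. For large $n$ we have $|\sum_\l X_k(\l)|\le2b|\D|\le\epsilon\sqrt N/2$. So \eqref{eq:trunc} gives
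\[
N^{-1}\sum_k\EE\big[S_k^2\,I[|S_k|>\epsilon\sqrt N]\big]\le4\kappa(b),
\]
and Lindeberg's condition follows on letting $b\to\infty$. Next,
\[
\frac1N\sum_k\EE_{\H_{k-1}}[S_k^2]=\sum_\h\check\Gamma_n(\h),\qquad
\check\Gamma_n(\h)=\frac1N\sum_{k,\l}\EE_{\H_{k-1}}[E_k(\l)E_k(\l+\h)] .
\]
By \eqref{eq:covsum}, the lags $|\h|\ge m$ contribute at most $\gamma(m)$ in $L^1$. For fixed $\h$, $\hat\Gamma_n(\h)-\check\Gamma_n(\h)$ is an average of $K\to\infty$ uniformly integrable martingale differences. It tends to zero in $L^1$, by truncation and orthogonality. By \ref{B4}, the normalized sum of the conditional variances thus differs from its mean $\Sigma_n/N$ by $o(1)$ in $L^1$. This proves the claim.

\subsubsection{Part (b)}

Sufficiency follows from (a). For necessity, take any reweighting and call it $E_k(\l)$ again. By assumption all its reweightings are asymptotically normal. Fix $\h$. For $x=(k,\l)$ with $\l\in\D\cup(\D-\h)$, put $Z_x=E_k(\l)+E_k(\l+\h)$. Let $\varepsilon=(\varepsilon_x)$ be independent fair signs, independent of the fields, and define
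\[
U=N^{-1/2}\sum_x\varepsilon_xZ_x,\qquad v=N^{-1}\sum_xZ_x^2=2\hat\Gamma_n(0)+2\hat\Gamma_n(\h).
\]
We compute $\EE e^{\im tU}$ in two ways.

For fixed signs, $\sqrt N\,U$ is the sum of a reweighting with weights bounded by $2$. Asymptotic normality holds along every sequence of sign choices, and hence uniformly in the signs. Thus
\[
\EE e^{\im tU}=\EE\exp\big(-t^2\EE[U^2\mid\varepsilon]/2\big)+o(1).
\]
The variable $\EE[U^2\mid\varepsilon]$ has mean $\EE v$. Its variance is $2N^{-2}\sum_{x\ne x'}(\EE[Z_xZ_{x'}])^2$, which is $O(1/N)$ by \eqref{eq:covsum}. So $\EE e^{\im tU}=\exp(-t^2\EE v/2)+o(1)$.

On the other hand, $\max_xZ_x^2/N\to0$ in probability by uniform integrability. Conditioning on the fields gives
\[
\EE e^{\im tU}=\EE\prod_x\cos(tZ_x/\sqrt N)=\EE\exp(-t^2v/2)+o(1).
\]
Comparing the two expressions at $t^2=2$ and $t^2=4$ shows that $\EE(e^{-v}-e^{-\EE v})^2\to0$. Since $\EE v$ is bounded, $v-\EE v\to0$ in probability. Taking first $\h=0$ and then a general $\h$ gives \ref{B4}.\qed

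\section{Proof of sharpness}

We prove the three parts of Theorem~\ref{thm:sharp} in turn. The auxiliary variables in each construction are independent, and all signs are fair. The $\sigma$-algebra $\H_k$ is generated by the variables drawn up to time $k$. Condition \ref{B1} will be clear from the symmetry of the signs.

We repeatedly use a coupling bound. If $X'$ is conditionally independent of $\G$ given $\H$, then
\begin{equation}\label{eq:couple}
\alpha(X,\G\mid\H)\le\PP(X\ne X'),
\end{equation}
because $\Cov_\H[I[X\in B],I_G]=\Cov_\H[I[X\in B]-I[X'\in B],I_G]$ for $G\in\G$.

\subsection{The quantile condition}

Let $\D$ have side $2^{J_n}$ and put $a_s=a(2^s)$. Since $a_s\to0$, grouping the terms of the divergent series dyadically and changing the order of summation gives $\sum_s2^{sd}\int_{a_{s+1}}^{a_s}Q^2=\infty$. Choose $s_n\to\infty$ so slowly that
\[
L_n=\sum_{s=s_n}^{J_n}2^{sd}\int_{a_{s+1}}^{a_s}Q^2\to\infty .
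\]

At time $1$ toss a fair coin $\zeta\in\{0,1\}$. At each time $k$, give each site a sign $\varepsilon_k(\l)$. Also give each dyadic subcube $B$ of side $2^s$, $s_n\le s\le J_n$, a sign $\varepsilon_B$ and a uniform variable $U_B$ on $(0,1)$. Call $B$ active if $a_{s+1}\le U_B<a_s$. If $\l$ lies in no active cube, let $E_k(\l)=\varepsilon_k(\l)$. Otherwise let $B$ be the largest active cube containing $\l$, and put
\[
E_k(\l)=Q(U_B)\,\varepsilon_k(\l)\ \text{ if }\zeta=0,\qquad E_k(\l)=Q(U_B)\,\varepsilon_B\ \text{ if }\zeta=1 .
\]

The intervals $[a_{s+1},a_s)$ are disjoint and $Q\ge1$, so $Q_{E_k(\l)}\le Q$. Also $\EE(E_k(\l)-\varepsilon_k(\l))^2\le4\int_0^{a_{s_n}}Q^2\to0$, which gives \ref{B4}.

Let $X'$ be the value that $E_k(\l)$ would take if cubes of side larger than $m$ were ignored. Given $\zeta$, it is independent of the past and of $(E_k(\j))_{|\j-\l|\ge m}$, taken together. Its law does not depend on $\zeta$, so this independence also holds unconditionally. By \eqref{eq:couple}, $\alpha_{1,\infty}(m)\le\sum_{2^s>m}(a_s-a_{s+1})\le a(m)$.

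All covariances are nonnegative, so $\Sigma_n\ge N$. A given cube lies in no larger active cube with probability at least $1/2$. Hence $\EE[T_n^2\mid\zeta=1]\ge NL_n/2$, and $\Sigma_n/N\to\infty$. But $\EE[T_n^2\mid\zeta=0]\le N\int_0^1Q^2$. So $\Sigma_n^{-1/2}T_n\to0$ in probability on an event of probability $1/2$. Also \eqref{eq:AN} fails. It would force the characteristic function of $T_n/\sqrt N$ to tend to zero at every $t\ne0$, and then $|T_n|/\sqrt N\to\infty$ in probability. This proves (a).

\subsection{The spatial rate}

The construction makes covariances cancel across scales, in the spirit of the one-dimensional examples of \citet{Herrndorf} and \citet{Bradley}.

Halve $\D$ repeatedly along the coordinate axes, taken in cyclic order. Call a resulting box with $2^s$ sites an $s$-box. Its diameter is less than $2\cdot2^{s/d}$. Let $J$ be the largest integer with $2^J\le\min\{\sqrt N,|\D|\}$. Since $K=O(|\D|)$, we have $2^J\ge c\sqrt N$ for some $c>0$. Put $\theta=2^{-d-1}\min\{\epsilon,1\}$.

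Independently for each time and each $J$-box, choose one of the following patterns.
\begin{itemize}
\item With probability $1-\theta$, the sites receive independent signs.
\item With probability $\theta2^{-s}$, for $1\le s\le J$, every $s$-box inside it receives an independent sign on its first half and the opposite sign on its second half.
\item With probability $\theta2^{-J}$, all sites receive one common sign.
\end{itemize}
If the smallest box containing two distinct sites is an $s$-box with $s\le J$, their covariance is
\[
-\theta2^{-s}+\sum_{s'=s+1}^J\theta2^{-s'}+\theta2^{-J}=0 .
\]
Uncorrelated signs are independent. So $\alpha_{1,1}=0$, \ref{B2} holds and $\Sigma_n=N$. Independence of the $J$-boxes gives $\Var[\hat\Gamma_n(\h)]=O(2^J/N)\to0$, which is \ref{B4}.

Let $X'$ equal $E_k(\l)$, except that it is a fresh sign when the box sharing the sign of $\l$ has diameter at least $m$. Then $X'$ is independent of $(E_k(\j))_{|\j-\l|\ge m}$. The exception requires an $s$-box with $2^{-s}<(2/m)^d$. By \eqref{eq:couple}, $\alpha_{1,\infty}(m)\le2\theta(2/m)^d\le\epsilon m^{-d}$.

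Finally, $T_n$ is a sum of $N2^{-J}\to\infty$ independent, identically distributed box sums $S$ of variance $2^J$. The last pattern gives $\EE[S^2I[|S|\ge c\sqrt N]]\ge\theta2^J$, so Lindeberg's condition fails. By Feller's converse to Lindeberg's theorem, $T_n/\sqrt N$ does not converge to $\mathcal N(0,1)$. This proves (b).

\subsection{The temporal rate and the time horizon}

Suppose that \eqref{eq:phase} holds. Every subsequence has a further subsequence on which $K^d/|\D|$ either tends to zero or is bounded away from zero. In the first case (S) holds by Section~\ref{sec:verlocal}. In the second case $K\to\infty$, and \eqref{eq:phase} gives (T). So Proposition~\ref{prop:LLN} and Theorem~\ref{thm:clt} give asymptotic normality.

Suppose that \eqref{eq:phase} fails. Along a subsequence, $Ka(\epsilon K)\ge c$ and $K^d\ge c|\D|$ for some $c,\epsilon\in(0,1/2]$, and then $K\to\infty$. It suffices to construct the array on this subsequence. Place the origin at a corner of $\D$ and put $\tau=\lfloor\epsilon K\rfloor$. At time $k$ draw signs $\varepsilon_k(\l)$, and a Bernoulli variable $\zeta_k$ of mean $c/K$ located at the origin. Define
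\begin{gather*}
A_k(\l)=\{k-i:1\le i\le k,\ \zeta_i=1,\ |\l|\le k-i\le\tau\},\\
X_k(\l)=(\varepsilon_k(\l),A_k(\l)),\qquad E_k(\l)=\varepsilon_k(\l)\big(1+I[A_k(\l)\ne\emptyset]\big).
\end{gather*}
Thus each success emits a signal that spreads at unit speed for $\tau$ steps, and $A_k(\l)$ lists the ages of the signals present at $\l$. It consists of the numbers $t+1\le\tau$ with $t\in A_{k-1}(\j)$ for some $|\j-\l|\le1$, together with $0$ if $\l=0$ and $\zeta_k=1$. So this is a local dynamics with $R=1$.

Let $i<k$. Replacing $\zeta_i$ by $0$ makes the whole field $X_k$ conditionally independent of $\H_i$ given $\H_{i-1}$. It changes $X_k$ only if $\zeta_i=1$ and $k-i\le\tau$. By \eqref{eq:couple},
\[
\alpha(X_k,\H_i\mid\H_{i-1})\le(c/K)\,I[k-i\le\tau]\le a(k-i).
\]
Hence $\tilde\alpha_n\le a$ for every $\h$.

Let $\phi_n$ be the proportion of the $N$ points $(k,\l)$ with $A_k(\l)\ne\emptyset$. Then $\Sigma_n/N=1+3\EE\phi_n$. Conditioning on the $\zeta_i$ gives
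\[
\EE\exp(\im tT_n/\sqrt N)=\EE\exp\big(-t^2(1+3\phi_n)/2\big)+o(1).
\]
With probability tending to $e^{-c}$ there is no success, and then $\phi_n=0$. With probability tending to $1-e^{-c/2}$ there is a success at some time $i\le K/2$. It covers all $(k,\l)$ with $\tau/2\le k-i\le\tau$ and $|\l|\le\tau/2$. Since $K^d\ge c|\D|$, these points form a proportion that is bounded away from zero. Therefore $\liminf_n\Var[\phi_n]>0$. The function $\phi\mapsto\exp(-t^2(1+3\phi)/2)$ is strongly convex on $[0,1]$ for $t\ne0$, so \eqref{eq:AN} fails. As $1\le\Sigma_n/N\le4$, the variable $\Sigma_n^{-1/2}T_n$ does not converge to $\mathcal N(0,1)$ either. This proves (c).\qed

\end{document}
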